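\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Distorted plane waves without a pressure condition:\\ an elementary proof on the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
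Ingremeau proved that distorted plane waves are locally sums of Lagrangian states, up to a power of $h$, on nonpositively curved manifolds with Euclidean or hyperbolic ends, a hyperbolic trapped set and a resonance-free strip. We give a short proof of this theorem, with the same range of parameters and the same remainder, which uses neither pseudodifferential nor Fourier integral operators. We construct one WKB solution on the universal cover, compare it with the distorted plane wave at complex frequencies, and reach real frequencies by Hadamard's three circles theorem.
\end{abstract}

\section{Introduction}

Let $(X,g)$ be a complete connected Riemannian manifold of dimension $d\geq2$. It is called \emph{Euclidean near infinity} if the complement of some compact set $X_0$ is isometric to finitely many copies of $\R^d\setminus B(0,R_0)$. Select one of these ends and a direction $\xi\in\mathbb{S}^{d-1}$. Take $\chi_0\in C_c^\infty(X)$ equal to one near $X_0$, and set $E^0(\lambda)=(1-\chi_0)e^{i\lambda x\cdot\xi}$ on the selected end and $E^0(\lambda)=0$ elsewhere. With $P=-\Delta$, the resolvent $R(\lambda)=(P-\lambda^2)^{-1}$ continues meromorphically from $\im\lambda>0$ as a map $L^2_{comp}\to L^2_{loc}$, with no pole on $(0,\infty)$ (see \cite{DZ}). We put
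\begin{equation}\label{eq:defE}
E(\lambda):=E^0(\lambda)-R(\lambda)F(\lambda),\qquad F(\lambda):=(P-\lambda^2)E^0(\lambda).
\end{equation}
The \emph{distorted plane wave} is $E_h:=E(1/h)$. It solves $(h^2P-1)E_h=0$, and differs from the plane wave by an outgoing term.

Its behavior as $h\to0$ is governed by the geodesic flow $\Phi^t$ on the unit sphere bundle $SX$, and especially by the \emph{trapped set} $K$, which is the union of the bounded orbits. When $K$ is hyperbolic and the topological pressure $\cP(1/2)$ is negative, $E_h$ is described by a convergent series of Lagrangian states \cite{Ing1,Ing2}. In \cite{Ing3}, Ingremeau replaced the pressure condition by the following one.

\subsubsection*{Resonance-free strip}

\begin{hyp}\label{hyp:strip}
There are $\varepsilon_0,h_0,C_0,\alpha>0$ with the following property. For $h<h_0$ and $\chi\in C_c^\infty(X)$, the continuation of $\chi(h^2P-z)^{-1}\chi$ from the upper half-plane has no pole in
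$\{|\re z-1|\leq\varepsilon_0,\ \im z\geq-C_0h\}$, and its $L^2$ operator norm there is at most $C_\chi h^{-\alpha}$.
\end{hyp}

This holds, for example, on every convex co-compact hyperbolic surface \cite{BD}, whatever the sign of $\cP(1/2)$. The simplest consequence drawn in \cite{Ing3} is a local bound.

\begin{theorem}[Ingremeau]\label{th:L2}
Assume that $X$ is Euclidean near infinity, has nonpositive sectional curvature and a hyperbolic trapped set, and satisfies Hypothesis \ref{hyp:strip}. Then, for each $\chi\in C_c^\infty(X)$, the norm $\|\chi E_h\|_{L^2}$ stays bounded as $h\to0$.
\end{theorem}

It comes from the main result of \cite{Ing3}, an expansion of $E_h$ which is Theorem \ref{th:main} below. Our purpose is to give a simpler proof of that expansion. The proof has three steps.
\begin{enumerate}
\item The rays of the incoming wave form global coordinates on the universal cover. There, the WKB method amounts to integrating in one variable, and convexity bounds all derivatives polynomially in time.
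\item We truncate the WKB solution at a time $T\approx M|\log h|$ and sum it over the sheets of the cover. When $\im\lambda$ is a large constant, all sums converge in $L^2(X)$ and $R(\lambda)$ is bounded on $L^2(X)$. Hence $E(\lambda)$ is locally equal, up to a high power of $h$, to the truncated sum plus the resolvent of a compactly supported source living at time $T$.
\item The three circles theorem carries this identity to $\lambda=1/h$. There, the sheets which make up the source are almost orthogonal, so its size is given by the pressure $\cP(1)$.
\end{enumerate}

\subsubsection*{More general framework}
As in \cite{Ing3}, everything also holds for manifolds that are hyperbolic near infinity, and thus for Eisenstein series on convex co-compact surfaces. We treat both kinds of ends together.

\subsubsection*{Relation to other works}
Guillarmou and Naud \cite{GN} studied convex co-compact hyperbolic manifolds on which the Poincar\'e series for $E_h$ converges. They separated its phases and removed the off-diagonal terms by non-stationary phase. Dyatlov and Guillarmou \cite{DG} obtained results on average over directions and energies in much greater generality.

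The argument of \cite{Ing3}, the only earlier proof of Theorem \ref{th:main} known to us, follows the Schr\"odinger propagator for logarithmic times. It relies on microlocal properties of outgoing waves from \cite{DG}, on a long-time parametrix in the ends, on the iteration of Fourier integral operators from \cite{NZ}, and on the analysis and regrouping of truncated Lagrangian manifolds from \cite{Ing1,Ing2}. None of these is needed here. We do keep from \cite{Ing3} the idea of stopping before half the Ehrenfest time, where almost orthogonality brings in $\cP(1)$ instead of $\cP(1/2)$.

Our tools have their own history. Parametrices on the universal cover go back to B\'erard \cite{Ber}. The construction closest to ours is due to Bonthonneau \cite{Bon}: on manifolds with cusps, he builds an approximate Poisson kernel from a horoball of constant curvature and sums it over the group where the series converges. Improving resolvent bounds by the maximum principle, as in \eqref{eq:res} below, is standard \cite{TZ,Bur,Ing4}; we also apply this principle to the error of the WKB approximation. The count in Proposition \ref{prop:sheets}(3) is in the spirit of \cite{BR,NZ}, and the estimate in the appendix is of the type found in \cite{CV,DR}.

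Beyond textbook geometry and analysis, we quote three facts: the continuity of the mean curvature of horospheres \cite{HI}, the inequality $\cP(1)<0$ \cite{BR}, and, for hyperbolic ends, the boundary behavior of the resolvent \cite{MM}.

\subsubsection*{Structure of the paper}
Section \ref{sec:statement} contains the remaining definitions and the main theorem. The geometric estimates are proved in section \ref{sec:classical}, and the theorem in section \ref{sec:proof}. Appendix \ref{app} gives a polynomial a priori bound on $E(\lambda)$ for hyperbolic ends.

\section{Assumptions and statement of the results}\label{sec:statement}

\subsection{The case of hyperbolic near infinity manifolds}

We call $X$ \emph{hyperbolic near infinity} if it is the interior of a compact manifold $\overline X$, with a boundary defining function $b$, such that near $\partial\overline X$ the curvature is $-1$ and
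$g=b^{-2}(db^2+k_b)$, where $k_b$ is a family of metrics on $\partial\overline X$ which is smooth up to $b=0$.

Fix $\xi\in\partial\overline X$. A neighborhood of $\xi$ is isometric to a neighborhood of $\infty$ in the upper half-space (see \cite[\S7]{DG}). We write $e^{-t}$ for the height and $y\in\R^{d-1}$ for the horizontal variable, so that $-t$ is a Busemann function at $\xi$. Let $\chi_0\in C^\infty(\overline X)$ be supported in this neighborhood and equal to one near $\xi$. With $\sigma=(d-1)/2$, we set\footnote{The sign of the phase makes the wave travel away from $\xi$, as the outgoing resolvent requires, and this is how we read the definition in \cite{Ing3}. The opposite sign goes with the incoming resolvent, as in \cite{DG}, and gives the complex conjugate of $E_h$.}
\[
P=-\Delta-\sigma^2,\qquad E^0(\lambda)=\chi_0\,e^{(i\lambda-\sigma)t}.
\]
For $\im\lambda>0$ we have $F(\lambda)\in L^2(X)$, by \eqref{eq:Fbound}. Then $E(\lambda)$ is defined by \eqref{eq:defE}, and $E_h=E(1/h)$ by analytic continuation. Hypothesis \ref{hyp:strip} refers to this operator $P$.

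\subsubsection*{Common notation}
In the Euclidean case, put $\sigma=0$ and $t=x\cdot\xi$, and let $y\in\R^{d-1}$ be the component of $x$ orthogonal to $\xi$. In both cases the metric reads $dt^2+e^{2\nu t}dy^2$, with $\nu=2\sigma/(d-1)\in\{0,1\}$, and $P-\lambda^2$ annihilates $e^{(i\lambda-\sigma)t}$. We call \emph{half-tubes} the sets
\[
Z_r:=\{(t,y)\in\R^d;\ t\geq-r,\ |y|\leq r\}.
\]
For $r_0>0$ large, $\Omega:=\R^d\setminus Z_{r_0}$ is identified with an open subset of $X$ on which $E^0(\lambda)=e^{(i\lambda-\sigma)t}$. Any compact subset of $X$ is disjoint from $\R^d\setminus Z_r$ when $r$ is large enough. Since $|e^{(i\lambda-\sigma)t}|^2d\mathrm{vol}=e^{-2t\im\lambda}dt\,dy$ is integrable on half-tubes when $\im\lambda>0$, we have
\begin{equation}\label{eq:charE}
(P-\lambda^2)E(\lambda)=0,\qquad E(\lambda)-\mathbf 1_\Omega\, e^{(i\lambda-\sigma)t}\in L^2(X)\qquad(\im\lambda>0).
\end{equation}

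\subsection{Assumptions on the classical dynamics}

From now on the sectional curvature is nonpositive, and $-b_0$ denotes its minimum.

\begin{hyp}[Hyperbolicity]\label{hyp:hyp}
The compact set $K$ is non-empty and hyperbolic: over $K$, the tangent bundle of $SX$ is the direct sum of the flow direction and of two invariant bundles $E^\pm$, and $d\Phi^{\mp t}$ contracts $E^\pm$ at a uniform exponential rate as $t\to+\infty$.
\end{hyp}

In particular $b_0>0$. Let $\lambda^+_\tau(\rho)$ be the logarithm of the Jacobian of $d\Phi^\tau$ on $E^+_\rho$. A set $S\subset K$ is \emph{$(\delta,\tau)$-separated} if the orbits of any two of its points are at distance greater than $\delta$ at some time in $[0,\tau]$. The topological pressure is\footnote{The flow has unit speed. This is the normalization in which $\cP(1)=\delta_\Gamma-1$ on a convex co-compact surface with critical exponent $\delta_\Gamma$, as in \cite{Ing3}.}
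\begin{equation}\label{eq:pressure}
\cP(s):=\lim_{\delta\to0}\ \limsup_{\tau\to\infty}\frac1\tau\log\sup_S\sum_{\rho\in S}e^{-s\lambda_\tau^+(\rho)},
\end{equation}
where $S$ runs over the $(\delta,\tau)$-separated sets. It does not depend on the metric on $SX$, and we use the Sasaki metric. As $K$ contains no attractor, \cite[Theorem 5.6]{BR} gives $\cP(1)<0$.

\subsection{Statement of the results}

\begin{theorem}[Ingremeau]\label{th:main}
Let $X$ be Euclidean or hyperbolic near infinity, with nonpositive sectional curvature, and assume Hypotheses \ref{hyp:strip} and \ref{hyp:hyp}. For each compact $\cK\subset X$ there is $\varepsilon_\cK>0$ with the following property. Let $\chi\in C_c^\infty(X)$ be supported in $\cK$, with support of diameter less than $\varepsilon_\cK$.

There are an infinite set $\cB$, a function $n:\cB\to\N^*$ with $\#\{n(\beta)\leq k\}\leq Ce^{Ck}$, smooth real functions $\varphi_\beta$ defined near $\supp\chi$, and classical symbols $a_\beta(x;h)$ supported in $\supp\chi$, such that for all $0<M<\frac1{2\sqrt{b_0}}$ and $\varepsilon>0$,
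\begin{equation}\label{eq:main}
\chi E_h=\sum_{n(\beta)\leq M|\log h|}e^{i\varphi_\beta/h}a_\beta+O_{L^2}\big(h^{\frac M2|\cP(1)|-\varepsilon}\big).
\end{equation}
For all $\ell\in\N$ and $n\geq1$, uniformly in $h\in(0,1]$,
\begin{equation}\label{eq:amp}
\sum_{n(\beta)=n}\|a_\beta\|_{C^\ell}^2\leq C_{\ell,\varepsilon}\,e^{n(\cP(1)+\varepsilon)}.
\end{equation}
Finally, for all $\beta\neq\beta'$, we have on $\supp\chi$
\begin{equation}\label{eq:sep}
|d\varphi_\beta-d\varphi_{\beta'}|\geq C^{-1}e^{-\sqrt{b_0}\,n(\beta)}.
\end{equation}
In particular, $|d\varphi_\beta-d\varphi_{\beta'}|\geq C^{-1}h^{\sqrt{b_0}M}$ as soon as $n(\beta)\leq M|\log h|$.
\end{theorem}

This is the main theorem of \cite{Ing3}, where \eqref{eq:amp} carries a harmless extra factor $n^{2\ell}$. Our symbols will be polynomials in $h$. We refer to \cite{Ing3} for the applications to semiclassical measures and $L^p$ norms.

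\begin{proof}[Proof that Theorem \ref{th:main} implies Theorem \ref{th:L2}]
A partition of unity reduces us to $\chi$ with small support. By Lemma \ref{lem:orth} below, the squared norm of the sum in \eqref{eq:main} is $\sum\|a_\beta\|_{L^2}^2+O(h^\infty)$. This is bounded, by \eqref{eq:amp} and because $\cP(1)<0$.
\end{proof}

\section{Facts from classical dynamics}\label{sec:classical}

\subsection{Coordinates on the universal cover}

For $y\in\R^{d-1}$, let $c_y$ be the geodesic of $X$ such that $c_y(t)=(t,y)\in\Omega$ for $t<-r_0$. Define $\pi:\R^d\to X$ by $\pi(t,y)=c_y(t)$. On $\Omega$, this map is the inclusion.

\begin{lemma}\label{lem:cover}
We have $\pi^*g=dt^2+g_t$, where $g_t$ is a family of metrics on $\R^{d-1}$ with $\partial_tg_t\geq0$, and $\pi$ is a universal covering of $X$.
\end{lemma}

\begin{proof}
For $e\in\R^{d-1}$, the field $Y=d\pi(0,e)$ is a Jacobi field along $c_y$. For $t<-r_0$ it is normal to $c_y$ and $|Y|^2=e^{2\nu t}|e|^2$. So it is normal for all $t$. In nonpositive curvature $|Y|^2$ is convex, so it is nondecreasing on all of $\R$. Thus $\pi^*g$ has the stated form and dominates the complete metric $dt^2+e^{2\nu\min(t,-r_0)}dy^2$. A local isometry from a complete manifold is a covering map.
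\end{proof}

We write $\tX=(\R^d,\pi^*g)$, and regard functions on $X$ as functions on $\tX$. Put $J:=\sqrt{\det g_t}$, so that
\[
d\mathrm{vol}=J\,dt\,dy,\qquad |\nabla t|=1,\qquad \nabla^2t=\tfrac12\partial_tg_t\geq0,\qquad \Delta t=\partial_t\log J .
\]
On $\Omega$ we have $J=e^{2\sigma t}$. As $J$ is nondecreasing in $t$, it is bounded below on each half-tube.

\begin{lemma}\label{lem:convex}
Let $\cK\subset X$ be compact. Then $\pi^{-1}(\cK)$ lies in a half-tube. Moreover, there is a compact set $\cK'\supset\cK$ such that $c_y(t)\in\cK$ implies $c_y([-r_0,t])\subset\cK'$.
\end{lemma}

\begin{proof}
For $r\geq r_0$ large, $\pi(\R^d\setminus Z_r)$ misses $\cK$, which is the first claim. Near infinity, the function $|x|^2$ (in the Euclidean case) or $1/b$ (in the hyperbolic case) is strictly convex along geodesics. Hence its large sublevel sets, completed by the compact part of $X$, contain every geodesic segment whose endpoints they contain. Take for $\cK'$ one of them which contains $\cK$ and $\{c_y(-r_0);\ |y|\leq r\}$.
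\end{proof}

Set $A:=(d-1)\sqrt{b_0}$ and $o:=(0,0)$. By Bishop's volume comparison, at most $Ce^{As}$ deck transformations $\gamma$ satisfy $\dist(o,\gamma o)\leq s$. The set $Z_r\cap\{t\leq n\}$ lies in the ball of center $o$ and radius $n+C_r$. If $p$ and $\gamma p$ both belong to it, then $\dist(o,\gamma o)\leq2n+2C_r$. Therefore
\begin{equation}\label{eq:count}
\#\big(\pi^{-1}(x)\cap Z_r\cap\{t\leq n\}\big)\leq C_re^{2An}\qquad\text{uniformly in }x\in X .
\end{equation}

\subsection{Polynomial bounds on derivatives}

We call $f\in C^\infty(\tX)$ \emph{tempered} if for all $r$ and $k$ there is $C$ such that $|\nabla^kf|\leq C(1+|t|)^C$ on $Z_r$. A family is \emph{uniformly tempered} if $C$ can be chosen independent of the parameters. If $f$ is supported in a half-tube, we set
\[
If(t,y):=\int_{-\infty}^tf(s,y)\,ds ,
\]
which is supported in the same half-tube.

\begin{lemma}\label{lem:tempered}
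The function $t$ is tempered. If $\partial_tf$ is tempered, then so is $f$; in particular $\log J$ is tempered. The operator $I$ preserves uniformly tempered families supported in a fixed half-tube.
\end{lemma}

\begin{proof}
Write $V=\partial_t=\nabla t$ and $U=\nabla V\geq0$. The curvature tensor $\mathrm{Rm}$ and all its covariant derivatives are bounded, since $X$ has constant curvature outside a compact set. The Lie derivative $\mathcal L_V$ differentiates the components of a tensor in the coordinates $(t,y)$ with respect to $t$. As $g_t$ is nondecreasing, every covariant tensor $S$ satisfies, for $t\geq -r$,
\begin{equation}\label{eq:Lie}
|S|(t,y)\leq|S|(-r,y)+\int_{-r}^t|\mathcal L_VS|(s,y)\,ds .
\end{equation}
The first term on the right is bounded for $|y|\leq r$, by compactness. Recall also that $\mathcal L_VS=\nabla_VS+\sum_jS(\dots,U\cdot,\dots)$, where $U$ acts on the $j$-th argument.

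The Riccati equation $\nabla_VU+U^2+\mathrm{Rm}(\cdot,V)V=0$ gives $\frac12\partial_t|U|^2\leq-\tr U^3+C|U|\leq C|U|$. So $\nabla^2t$ grows at most linearly on $Z_r$. For $k\geq3$, apply $\nabla^k$ to $|\nabla t|^2=1$. Up to curvature terms coming from commuting derivatives, the terms containing $\nabla^{k+1}t$ or $\nabla^kt$ are those of $2\mathcal L_V\nabla^kt$. Hence $\mathcal L_V\nabla^kt$ is a sum of contractions of products of the $\nabla^jt$, $1\leq j<k$, and of derivatives of $\mathrm{Rm}$. By \eqref{eq:Lie} and induction on $k$, the function $t$ is tempered.

In the same way, applying $\nabla^k$ to $\partial_tf=\langle\nabla t,\nabla f\rangle$ gives
\[
\mathcal L_V\nabla^kf=\nabla^k(\partial_tf)+\sum_{1\leq j<k}B_{jk}\nabla^jf ,
\]
where the coefficients $B_{jk}$ are polynomials in derivatives of $t$ and $\mathrm{Rm}$. The second claim follows by induction from \eqref{eq:Lie}, and applies to $\log J$ because $\partial_t\log J=\Delta t$. If $f$ is supported in $Z_r$, all derivatives of $If$ vanish at $t=-r$, which gives the uniformity.
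\end{proof}

\subsection{The sheets above a small ball}

A \emph{small ball} is a closed ball $B\subset X$ whose radius is at most one and smaller than the injectivity radius at its center $x_0$. Let $\cB:=\pi^{-1}(x_0)$. For $\beta\in\cB$, let $\iota_\beta:B\to\tX$ be the section of $\pi$ with $\iota_\beta(x_0)=\beta$. We write
\[
[f]_\beta:=f\circ\iota_\beta,\qquad\varphi_\beta:=[t]_\beta,\qquad n(\beta):=\max\big(1,\lceil t(\beta)\rceil\big).
\]
If $n(\beta)\geq2$, then $n(\beta)-2\leq\varphi_\beta\leq n(\beta)+1$ on $B$; the upper bound holds for every $\beta$.

\begin{proposition}\label{prop:sheets}
Let $B$ be a small ball.
\begin{enumerate}
\item The set $\cB$ is infinite, and $\#\{n(\beta)\leq k\}\leq Ce^{2Ak}$.
\item The bound \eqref{eq:sep} holds on $B$.
\item For every $\varepsilon>0$, we have $\sum_{n(\beta)=n}\sup_B[J^{-1}]_\beta\leq C_\varepsilon e^{n(\cP(1)+\varepsilon)}$.
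\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cK'$ be given by Lemma \ref{lem:convex} for $\cK=B$, and take $r\geq r_0$ with $\pi^{-1}(\cK')\subset Z_r$.

\emph{1.} A trapped geodesic lifts to an unbounded geodesic of $\tX$ which stays above a compact set. So the covering is infinite. The bound follows from \eqref{eq:count}.

\emph{2.} Let $x\in B$, and write $\iota_\beta(x)=(t,y)$ and $\iota_{\beta'}(x)=(t',y')$. Let $\gamma\neq\mathrm{Id}$ be the deck transformation sending $(t',y')$ to $(t,y)$. The geodesics $s\mapsto(t-s,y)$ and $s\mapsto\gamma(t'-s,y')$ start from the same point, and their angle $\vartheta$ is the angle between $d\varphi_\beta(x)$ and $d\varphi_{\beta'}(x)$.

We claim that they are at distance greater than one at time $s=t+r+2$. If not, the point $q=\gamma(t'-s,y')$ satisfies $t(q)\leq-r-1$. Then $q\in\Omega$, and $c_{y'}(t'-s)=\pi(q)\notin\cK'$. By Lemma \ref{lem:convex}, this forces $t'-s<-r_0$, so that $\gamma^{-1}q\in\Omega$ as well. This is impossible, because $\pi$ is injective on $\Omega$.

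By Rauch's comparison theorem, the distance at time $s$ is at most $\vartheta\sinh(\sqrt{b_0}s)/\sqrt{b_0}$. Hence $\vartheta\geq C^{-1}e^{-\sqrt{b_0}t}$, which gives \eqref{eq:sep}.

\emph{3.} We use the following standard facts in nonpositive curvature \cite{HI}. Along the geodesic of any $\rho\in SX$, the normal Jacobi fields which are bounded in the past form a space of dimension $d-1$. They satisfy $Y'(0)=U(\rho)Y(0)$, where $U(\rho)\geq0$ depends continuously on $\rho$. Put $H:=\tr U\geq0$. The fields $d\pi(\partial_{y_j})$ are bounded in the past, and so are those given by $E^+_\rho$ for $\rho\in K$. Thus
\[
\partial_t\log J(t,y)=H(\dot c_y(t)),\qquad\lambda_\tau^+(\rho)=\int_0^\tau H(\Phi^s\rho)\,ds+O(1)\quad(\rho\in K).
\]

Choose $\delta>0$ such that $4\delta$ is less than the injectivity radius on $\cK'$, and such that $|H(\rho)-H(\rho')|\leq\varepsilon$ whenever $\rho\in K$ and $\dist(\rho,\rho')\leq2\delta$. The limit in \eqref{eq:pressure} is increasing as $\delta$ decreases. So we can fix $\tau$ large and a maximal $(\delta,\tau)$-separated set $S\subset K$ with
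\begin{equation}\label{eq:letters}
\sum_{\rho\in S}w(\rho)\leq e^{\tau(\cP(1)+\varepsilon)},\qquad w(\rho):=\exp\Big(-\int_0^\tau H(\Phi^s\rho)\,ds\Big).
\end{equation}
By maximality, each orbit in $K$ is $\delta$-close, during $[0,\tau]$, to the orbit of a point of $S$. By compactness, there is then $L>0$ such that each orbit which stays above $\cK'$ during $[-L,L]$ is $2\delta$-close, during $[0,\tau]$, to the orbit of a point of $S$.

We may assume that $n$ is large. Let $m$ be the largest integer with $2L+m\tau\leq n-2$. For each $\beta$ with $n(\beta)=n$, pick a point $(t_\beta,y_\beta)\in\iota_\beta(B)$ at which $J$ is minimal. The ray $c_{y_\beta}$ stays in $\cK'$ during $[0,n-2]$. Cut $[L,L+m\tau]$ into $m$ intervals of length $\tau$, and approximate the ray on each of them as above. This assigns to $\beta$ a word $(\rho_1,\dots,\rho_m)\in S^m$, and
\begin{equation}\label{eq:word}
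J(t_\beta,y_\beta)^{-1}\leq Ce^{\varepsilon m\tau}\,w(\rho_1)\cdots w(\rho_m).
\end{equation}

Suppose that $\beta$ and $\beta'$ have the same word. Their rays are $4\delta$-close in $X$ during $[L,L+m\tau]$. So for some deck transformation $\gamma$, the points $(s,y_\beta)$ and $\gamma(s,y_{\beta'})$ are $4\delta$-close throughout this interval. Taking $s=L$ and using $|y_\beta|,|y_{\beta'}|\leq r$, we see that $\gamma$ lies in a finite set independent of $n$. Taking $s=L+m\tau$, we get $\dist(\beta,\gamma\beta')\leq C$. Hence the number of $\beta'$ sharing a word with $\beta$ is bounded independently of $\beta$ and $n$. Summing \eqref{eq:word} over all words and using \eqref{eq:letters} gives the bound $Ce^{n(\cP(1)+2\varepsilon)}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{From complex to real frequencies}

Put $c:=\min(C_0/6,1/16)$ and
\[
\cU_h:=\{\lambda\in\mathbb C;\ |\lambda-1/h|<2A+5,\ \im\lambda>-2c\}.
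\]
Throughout, $h$ is small and $\lambda\in\cU_h$. By Hypothesis \ref{hyp:strip} with $z=h^2\lambda^2$, for all $\chi,\chi'\in C_c^\infty(X)$, the functions $\chi R(\lambda)\chi'$ and $\chi E(\lambda)$ are holomorphic in $\cU_h$, and
\begin{equation}\label{eq:apriori}
\|\chi R(\lambda)\chi'\|_{L^2\to L^2}\leq Ch^{-\alpha},\qquad\|\chi E(\lambda)\|_{L^2}\leq Ch^{-\alpha-3}.
\end{equation}
The claims on $E(\lambda)$ are immediate for Euclidean ends, where $F(\lambda)$ has compact support. For hyperbolic ends they are proved in Appendix \ref{app}. Above the real axis, the spectral theorem gives
\begin{equation}\label{eq:trivial}
\|R(\lambda)\|_{L^2\to L^2}\leq h/\im\lambda .
\end{equation}

\begin{lemma}\label{lem:circles}
For $0<\tau\leq A+1$ there is $\theta(\tau)\in(0,1)$, with $\theta(\tau)\to1$ as $\tau\to0$, such that every holomorphic function $\mathcal G$ on $\cU_h$ with values in a Banach space satisfies
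\[
\|\mathcal G(1/h)\|\leq\Big(\sup_{\cU_h\cap\{\im\lambda\geq\tau\}}\|\mathcal G\|\Big)^{\theta(\tau)}\Big(\sup_{\cU_h}\|\mathcal G\|\Big)^{1-\theta(\tau)}.
\]
\end{lemma}

\begin{proof}
Apply Hadamard's three circles theorem with center $1/h+i(1+\tau)$ and radii $1$, $1+\tau$ and $1+\tau+c$. It gives $\theta(\tau)=1-\log(1+\tau)/\log(1+\tau+c)$.
\end{proof}

Taking $\tau$ small and using \eqref{eq:apriori} and \eqref{eq:trivial}, we obtain for every $\varepsilon>0$
\begin{equation}\label{eq:res}
\|\chi R(1/h)\chi'\|_{L^2\to L^2}\leq C_\varepsilon h^{1-\varepsilon}.
\end{equation}

\subsection{Summing over the sheets}

For a function $f$ on $\tX$, define a function on $X$ by
\[
W_\lambda f(x):=\sum_{p\in\pi^{-1}(x)}e^{i\lambda t(p)}J(p)^{-1/2}f(p).
\]
Suppose that $f$ is supported in $Z_r$. Split it into the slabs $\{n\leq t<n+1\}$, and apply the Cauchy--Schwarz inequality in each fiber. By \eqref{eq:count} and $d\mathrm{vol}=J\,dt\,dy$, this gives
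\begin{equation}\label{eq:crude}
\|W_\lambda f\|_{L^2(X)}\leq C_r\sum_{n\in\mathbb Z}e^{(A-\im\lambda)n}\sup_{n\leq t<n+1}|f| .
\end{equation}
In particular, if $f$ is also tempered and $\im\lambda\geq A+1$, the series converges in $L^2(X)$, together with its derivatives.

At real frequencies we have a better estimate for short times.

\begin{lemma}\label{lem:orth}
Let $B$ be a small ball, let $\chi\in C_c^\infty(X)$ be supported in $B$, and let $0<M<\frac1{2\sqrt{b_0}}$. Let $f$ be uniformly tempered with respect to $h$, and put $u_\beta:=\chi e^{i\varphi_\beta/h}[J^{-1/2}f]_\beta$. For any subset $\mathcal A$ of $\{\beta\in\cB;\ n(\beta)\leq M|\log h|+4\}$,
\[
\Big\|\sum_{\beta\in\mathcal A}u_\beta\Big\|_{L^2}^2=\sum_{\beta\in\mathcal A}\|u_\beta\|_{L^2}^2+O(h^\infty).
\]
If moreover $n(\beta)\geq M|\log h|$ on $\mathcal A$, this quantity is $O(h^{M|\cP(1)|-\varepsilon})$ for every $\varepsilon>0$.
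\end{lemma}

\begin{proof}
For $\beta\neq\beta'$ in $\mathcal A$, let $\Theta=\varphi_\beta-\varphi_{\beta'}$. By Proposition \ref{prop:sheets}(2), $|\nabla\Theta|\geq C^{-1}h^\mu$ with $\mu=M\sqrt{b_0}<1/2$. By Lemma \ref{lem:tempered}, each derivative of $\Theta$ and of the amplitudes is bounded by a power of $|\log h|$. Integrating by parts $k$ times with $-ih|\nabla\Theta|^{-2}\nabla\Theta\cdot\nabla$ gives
\[
|\langle u_\beta,u_{\beta'}\rangle|\leq C_kh^{k(1-2\mu)}|\log h|^{C_k}.
\]
The number of pairs is bounded by a fixed power of $1/h$, which proves the first claim. The second follows from Proposition \ref{prop:sheets}(3).
\end{proof}

\subsection{A truncated WKB solution}

Since $|\nabla t|=1$ and $\Delta t=\partial_t\log J$, we have
\begin{equation}\label{eq:conj}
(P-\lambda^2)\big(e^{i\lambda t}J^{-1/2}f\big)=e^{i\lambda t}J^{-1/2}Df,\qquad D:=-2i\lambda\partial_t+Q,\quad Q:=J^{1/2}PJ^{-1/2}.
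\end{equation}
The differential operator $Q$ does not depend on $\lambda$. It preserves uniformly tempered families, because $\log J$ is tempered. On $\Omega$ we have $Q1=0$, so $Q1$ is supported in $Z_{r_0}$.

Let $N\geq1$ be an integer, to be chosen below. On functions supported in a half-tube, $D$ has an approximate right inverse:
\begin{equation}\label{eq:G}
G:=-\sum_{j=0}^{N-1}(2i\lambda)^{-j-1}I(QI)^j,\qquad DG=\mathrm{Id}-(2i\lambda)^{-N}(QI)^N .
\end{equation}
The amplitude of the WKB solution is
\[
a:=1-GQ1=1+\sum_{j=1}^N(2i\lambda)^{-j}(IQ)^j1,\qquad Da=(2i\lambda)^{-N}(QI)^NQ1 .
\]

We now truncate it. Let $\chi\in C_c^\infty(X)$, and let $\cK'$ be given by Lemma \ref{lem:convex} for $\supp\chi$. We choose three cutoffs:
\begin{itemize}
\item $\psi\in C_c^\infty(X)$, equal to one near $\cK'$;
\item $\zeta\in C_c^\infty(\R^{d-1})$, such that $\zeta(y)=1$ near $\pi^{-1}(\supp\psi)$;
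\item $\eta\in C^\infty(\R)$, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$.
\end{itemize}
For $0<M<\frac1{2\sqrt{b_0}}$, set
\[
T:=M|\log h|+1,\qquad\kappa:=1-\zeta(y)\,\eta(t-T),\qquad f:=[D,\kappa]a .
\]
By Lemma \ref{lem:tempered}, the functions $a$, $\kappa$ and $f/\lambda$ are uniformly tempered with respect to $h$ and $\lambda$. The function $f$ is supported in a fixed half-tube and vanishes for $t<T$. Near $\pi^{-1}(\supp\psi)$ we have $\kappa=1-\eta(t-T)$. Hence $\chi\kappa a$ is supported in $\{t\leq T+1\}$, and $\psi f$ in $\{T\leq t\leq T+1\}$. In particular $\chi W_\lambda(\kappa a)$ and $W_\lambda(\psi f)$ are finite sums, and the latter is supported in $\supp\psi$.

\begin{proposition}\label{prop:key}
If $N$ is large enough, independently of $M$, then at $\lambda=1/h$,
\[
\chi E_h=\chi W_\lambda(\kappa a)-\chi R(\lambda)W_\lambda(\psi f)+O_{L^2}\big(h^{|\cP(1)|/(4\sqrt{b_0})}\big).
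\]
\end{proposition}

\begin{proof}
For fixed $h$, the function
\[
\mathcal G(\lambda):=\chi E(\lambda)-\chi W_\lambda(\kappa a)+\chi R(\lambda)W_\lambda(\psi f)
\]
is holomorphic in $\cU_h$. By \eqref{eq:apriori} and \eqref{eq:crude}, it is $O(h^{-C_1})$ there. The exponent $C_1$ can be taken independent of $M$ and $N$, since $T\leq|\log h|/(2\sqrt{b_0})+1$ and the tempered bounds only cost powers of $|\log h|$.

Suppose now that $\im\lambda\geq A+1$. The source $(1-\psi)f$ lies on rays which will not come back to $\supp\chi$, and we solve it away by setting
\[
v:=\kappa a-G\big((1-\psi)f\big).
\]
More precisely, let $c_y(t)\in\supp\chi$. Then $(1-\psi)f$ vanishes near the half-line $\{(s,y);\ s\leq t\}$: indeed $f=0$ for $s<T$, and $c_y(s)\in\cK'$ for $-r_0\leq s\leq t$. As $Q$ is local and $I$ integrates over the past, $G((1-\psi)f)$ vanishes at $(t,y)$. Thus
\begin{equation}\label{eq:noreturn}
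\chi W_\lambda v=\chi W_\lambda(\kappa a).
\end{equation}
By \eqref{eq:G},
\[
Dv=\psi f+\tilde f,\qquad\tilde f:=\kappa Da+(2i\lambda)^{-N}(QI)^N\big((1-\psi)f\big).
\]
The function $\lambda^{N-1}\tilde f$ is uniformly tempered and supported in a fixed half-tube. So $\|W_\lambda\tilde f\|_{L^2}=O(h^{N-1})$, by \eqref{eq:crude}.

The function $v-\mathbf 1_\Omega$ is polynomially bounded and supported in a half-tube, and $W_\lambda\mathbf 1_\Omega=\mathbf 1_\Omega e^{(i\lambda-\sigma)t}$. By \eqref{eq:crude} and \eqref{eq:charE}, we deduce that $W_\lambda v-E(\lambda)\in L^2(X)$. By \eqref{eq:conj}, its image under $P-\lambda^2$ is $W_\lambda(\psi f+\tilde f)$. Since $P$ is essentially self-adjoint and $\lambda^2\notin\R$, it follows that
\[
W_\lambda v-E(\lambda)=R(\lambda)W_\lambda(\psi f+\tilde f).
\]
Together with \eqref{eq:noreturn} and \eqref{eq:trivial}, this shows that $\mathcal G(\lambda)=-\chi R(\lambda)W_\lambda\tilde f=O(h^N)$ when $\im\lambda\geq A+1$.

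Lemma \ref{lem:circles} now gives $\mathcal G(1/h)=O(h^{\theta N-C_1})$, where $\theta=\theta(A+1)>0$. It remains to take $N$ large.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}

Let $\varepsilon_\cK\leq1$ be smaller than the injectivity radius at every point of $\cK$. Then $\supp\chi$ lies in the interior of a small ball $B$, which defines $\cB$, $n$ and $\varphi_\beta$. Fix $N$ as in Proposition \ref{prop:key}, take $\lambda=1/h$, and set
\[
a_\beta:=\chi\,[J^{-1/2}a]_\beta=\chi\sum_{j=0}^N\Big(\frac h{2i}\Big)^j\big[J^{-1/2}(IQ)^j1\big]_\beta .
\]
This is a polynomial in $h$, hence a classical symbol, and it does not depend on $M$. Since $a$ and $\log J$ are uniformly tempered,
\[
\|a_\beta\|_{C^\ell}^2\leq C_\ell\,n(\beta)^{C_\ell}\sup_B[J^{-1}]_\beta .
\]
Proposition \ref{prop:sheets} therefore gives \eqref{eq:amp}, as well as \eqref{eq:sep} and the claims on $\cB$ and $n$.

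To prove \eqref{eq:main}, we examine the terms in Proposition \ref{prop:key}. Its remainder is small enough, because $M<1/(2\sqrt{b_0})$.

We have $[\kappa]_\beta=1$ on $\supp\chi$ if $n(\beta)\leq M|\log h|$, and $[\kappa]_\beta=0$ there if $n(\beta)>M|\log h|+4$. So $\chi W_\lambda(\kappa a)$ is the sum in \eqref{eq:main}, plus the contribution of the sheets with $M|\log h|<n(\beta)\leq M|\log h|+4$. By Lemma \ref{lem:orth}, this contribution is $O_{L^2}(h^{\frac M2|\cP(1)|-\varepsilon})$.

Finally, $h\psi f$ is uniformly tempered and supported in $\{T\leq t\leq T+1\}$. Cover $\supp\psi$ by the interiors of finitely many small balls, and use a partition of unity. Above each ball, only sheets with $M|\log h|\leq n(\beta)\leq M|\log h|+4$ contribute, so Lemma \ref{lem:orth} gives
\[
\|W_\lambda(\psi f)\|_{L^2}\leq Ch^{-1}h^{\frac M2|\cP(1)|-\varepsilon}.
\]
By \eqref{eq:res}, we get $\chi R(\lambda)W_\lambda(\psi f)=O_{L^2}(h^{\frac M2|\cP(1)|-2\varepsilon})$. As $\varepsilon$ is arbitrary, the theorem is proved.\qed

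\appendix
\section{The a priori bound for hyperbolic ends}\label{app}

We prove here that $\chi E(\lambda)$ is holomorphic in $\cU_h$ and satisfies \eqref{eq:apriori} when $X$ is hyperbolic near infinity. An argument is needed because $F(\lambda)=-[\Delta,\chi_0]e^{(i\lambda-\sigma)t}$ is not compactly supported, while Hypothesis \ref{hyp:strip} only concerns compact cutoffs.

We have $|d\chi_0|_g+|\Delta\chi_0|=O(b)$, and $e^{-t}$ is comparable to $b$ on $\supp d\chi_0$. Hence
\begin{equation}\label{eq:Fbound}
|F(\lambda)|\leq C(1+|\lambda|)\,b^{1+\sigma+\im\lambda}.
\end{equation}
Let $\phi\in C_c^\infty(X)$ with $\|\phi\|_{L^2}=1$, and put $u:=R(\lambda)\chi\phi$. For $\im\lambda>0$, the symmetry of the resolvent gives $\int\phi\,\chi R(\lambda)F=\int Fu$. So it suffices to show that $\int Fu$ converges locally uniformly for $\lambda\in\cU_h$, and is $O(h^{-\alpha-3})$ uniformly in $\phi$. We use the theorem of Mazzeo and Melrose \cite{MM} (see also \cite{Gui}): if $\re\lambda>0$ and $\lambda$ is not a pole, then $R(\lambda)$ maps $C_c^\infty(X)$ into $b^{\sigma-i\lambda}C^\infty(\overline X)$.

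Near infinity, put $s=-\log b$. The volume form is $m^2\,ds\,d\mu$, where $\mu$ is the volume measure of $k_0$ and $b^\sigma m$ is smooth and positive up to $b=0$. Conjugating by $m$, we find
\[
mPm^{-1}=-\partial_s^2+\Lambda+q,\qquad\langle\Lambda v,v\rangle=e^{-2s}\int_{\partial\overline X}|dv|_{k_b}^2\,d\mu,
\]
where $\Lambda=\Lambda(s)$ is symmetric on $L^2(\mu)$ and $q=O(e^{-s})$ is a function. Since $\partial_sk_b=O(e^{-s})$, we have $\partial_s(e^s\Lambda)\leq0$ for large $s$.

Write $u=m^{-1}e^{i\lambda s}v$. Then $v$ is smooth up to $b=0$, and $v''+2i\lambda v'=\Lambda v+qv$ away from $\supp\chi$, where primes denote derivatives in $s$. With norms taken in $L^2(\mu)$, consider
\[
\mathcal E(s):=e^s\big(\|v'\|^2-\langle\Lambda v,v\rangle\big).
\]
The smoothness of $v$ at $b=0$ gives $\mathcal E(s)\to0$ as $s\to\infty$. Since $\im\lambda>-1/8$, the equation gives, for large $s$,
\[
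\mathcal E'\geq(1+4\im\lambda)e^s\|v'\|^2-C\|v\|\,\|v'\|\geq\tfrac14e^s\|v'\|^2-C^2e^{-s}\|v\|^2,
\]
with $C$ independent of $\lambda$. Let $\Sigma:=\sup_{s\geq s_0}\|v(s)\|^2$, which is finite. By integration and by the Cauchy--Schwarz inequality respectively,
\[
\frac14\int_{s_0}^\infty e^s\|v'\|^2ds\leq-\mathcal E(s_0)+C^2e^{-s_0}\Sigma,\qquad
\Sigma\leq2\|v(s_0)\|^2+2e^{-s_0}\int_{s_0}^\infty e^s\|v'\|^2ds .
\]
Fix $s_0$ large, independently of $\lambda$, so that the term in $\Sigma$ can be absorbed. We obtain $\Sigma\leq C'\|v(s_0)\|_{H^1(\partial\overline X)}^2$. By the trace theorem, interior elliptic regularity and the resolvent bound in \eqref{eq:apriori}, it follows that $\Sigma^{1/2}=O(h^{-\alpha-2})$.

By \eqref{eq:Fbound}, the contribution of $\{s\geq s_0\}$ to $\int|Fu|$ is at most
\[
Ch^{-1}\Sigma^{1/2}\int_{s_0}^\infty e^{-(1+2\im\lambda)s}\,ds=O(h^{-\alpha-3}),
\]
and this integral converges uniformly on $\cU_h$. The rest of $X$ is compact, and contributes $O(h^{-\alpha-1})$ by the resolvent bound. This completes the proof.

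\begin{thebibliography}{Ing17b}

\bibitem[B\'er77]{Ber} P.~B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977), 249--276.

\bibitem[Bon15]{Bon} Y.~Bonthonneau, \emph{Resonance-free regions for negatively curved manifolds with cusps}, arXiv:1505.02600.

\bibitem[BD18]{BD} J.~Bourgain and S.~Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. 187 (2018), 825--867.

\bibitem[BR75]{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

\bibitem[Bur04]{Bur} N.~Burq, \emph{Smoothing effect for Schr\"odinger boundary value problems}, Duke Math. J. 123 (2004), 403--427.

\bibitem[CV02]{CV} F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

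\bibitem[DR09]{DR} M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. 62 (2009), 859--919.

\bibitem[DG14]{DG} S.~Dyatlov and C.~Guillarmou, \emph{Microlocal limits of plane waves and Eisenstein functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 371--448.

\bibitem[DZ19]{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering resonances}, Graduate Studies in Mathematics 200, AMS, 2019.

\bibitem[Gui05]{Gui} C.~Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005), 1--37.

\bibitem[GN14]{GN} C.~Guillarmou and F.~Naud, \emph{Equidistribution of Eisenstein series for convex co-compact hyperbolic manifolds}, Amer. J. Math. 136 (2014), 445--479.

\bibitem[HI77]{HI} E.~Heintze and H.-C.~Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977), 481--491.

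\bibitem[Ing17a]{Ing1} M.~Ingremeau, \emph{Distorted plane waves in chaotic scattering}, Anal. PDE 10 (2017), 765--816.

\bibitem[Ing17b]{Ing2} M.~Ingremeau, \emph{Distorted plane waves on manifolds of nonpositive curvature}, Comm. Math. Phys. 350 (2017), 845--891.

\bibitem[Ing17c]{Ing3} M.~Ingremeau, \emph{Semiclassical limits of distorted plane waves in chaotic scattering without a pressure condition}, arXiv:1706.07691.

\bibitem[Ing17d]{Ing4} M.~Ingremeau, \emph{Sharp resolvent bounds and resonance-free regions}, arXiv:1705.06548.

\bibitem[MM87]{MM} R.~Mazzeo and R.~Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987), 260--310.

\bibitem[NZ09]{NZ} S.~Nonnenmacher and M.~Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. 203 (2009), 149--233.

\bibitem[TZ98]{TZ} S.-H.~Tang and M.~Zworski, \emph{From quasimodes to resonances}, Math. Res. Lett. 5 (1998), 261--272.

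\end{thebibliography}
\end{document}
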